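# Inelastic Dark Matter in an Arbitrary Halo

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which nuclear recoil spectra endothermic dark matter can produce when the halo, the masses, the splittings, the number of species and the momentum dependence of the couplings are all left free. At fixed momentum transfer, a matrix containing all the dark sector information must increase with the mass of the target, and there is no other restriction. This yields the optimal model-independent inequalities between simultaneous rates on any set of targets. We apply them to spin-independent explanations of DAMA, with arbitrary proton and neutron couplings and Helm form factors. For the detector inputs we adopt, iodine recoils with a quenching factor between 0.06 and 0.09 imply at least 3000 events at LZ, where about 30 are allowed, wherever the live days fell within the run. Sodium recoils imply over 1000 xenon recoils per tonne year above 1 keV. We identify the models that escape, and show that an endothermic origin for the 248 keV LZ event requires scattering on tungsten and lead throughout the year.

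---

A single 248 keV nuclear recoil candidate at LZ [1] has renewed interest in inelastic dark matter (iDM), which scatters only by jumping to a slightly heavier state [2]. Such scattering selects the fastest particles in the halo, whose distribution is poorly known [3]. Any comparison between experiments therefore rests on assumptions that are hard to test.

The difficulty is an old one. Using a Maxwellian halo and a contact interaction, Tucker-Smith and Weiner [4] found regions in which iodine recoils explained the DAMA modulation [5] without conflicting with any null search. They pointed out that the comparison was sensitive to the escape speed, the recoil spectrum and the running dates. The DAMA signal has since come into conflict with other iodine experiments [6,7] and with other NaI experiments [8].

Comparisons between *different* targets have relaxed these assumptions only in part. Bozorgnia et al. [9], building on [10], removed the halo model and found a strong conflict with XENON100. Their analysis, like its isospin-violating extension [11], treats one species with momentum-independent couplings, point by point in mass and splitting. Refs. [12,13] allow general effective operators, but rely on numerical scans with Maxwellian halos.

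Here we free the halo and the particle physics together, and solve the resulting problem exactly. We borrow two ideas. Feldstein et al. [14] compared elastic scattering on different nuclei at equal momentum transfer, where an unknown dark form factor drops out (see also [15]). Feng et al. [16] observed that no choice of couplings cancels on all xenon isotopes at once. To our knowledge, the complete characterization below, its extensions to different momenta and dates, and the resulting uniform bound on DAMA are new.

Section I derives the general results. Section II applies them to DAMA, section III considers particular models, and section IV turns to the LZ event.

## I. Inelastic dark matter on several targets

We allow:

- Any number of dark species, with arbitrary masses, densities and velocity distributions.
- Any number of scattering channels, each with a splitting $\delta\ge0$. The nucleus remains in its ground state and the outgoing dark particle leaves unseen.
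- Couplings that depend arbitrarily on the momentum transfer $q$, but are weak enough that attenuation in the Earth is negligible.

A particle of mass $m_\chi$ can transfer momentum $q$ to a nucleus $T$ only if its speed exceeds

$$v_T(q)=\frac{q}{2m_T}+\frac{q}{2m_\chi}+\frac{\delta}{q}. \tag{1}$$

We take the cross section in each channel to be

$$\frac{d\sigma_T}{dq^2}=\frac{1}{4v^2}\,{\rm Tr}\!\left[K(q,v^2-v_T^2)\,W_T(q)\right]\Theta(v-v_T). \tag{2}$$

The nuclear matrix $W_T$ and the coupling matrix $K$ are positive semidefinite, and $K$ is nondecreasing in its second argument. Throughout, $X\succeq Y$ means that $X-Y$ is positive semidefinite. For spin-independent scattering,

$$W_T=F_T^2(q)\begin{pmatrix}Z\\N\end{pmatrix}\begin{pmatrix}Z&N\end{pmatrix},\qquad K=ff^\dagger,\qquad f=\begin{pmatrix}f_p(q)\\f_n(q)\end{pmatrix}. \tag{3}$$

Constant $f$ gives the model of [4]. The nonrelativistic effective operators [17] also have the form (2), with $K=K_0+(v^2-v_T^2)K_1$ and $K_0,K_1\succeq0$.

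The rate per nucleus per unit $q^2$ is then

$$G_T(q)={\rm Tr}\,[D_T(q)W_T(q)],\qquad D_T(q)=\frac14\sum_a\int_{v>v_T}\frac{K_a}{v}\,d\nu_a . \tag{4}$$

Here $a$ runs over species and channels, and $\nu_a$ is the laboratory velocity distribution, normalized to the number density. Everything unknown is contained in $D_T$.

### A. Consequences that hold in any halo

Let $H$ be a heavier nucleus than $L$, and write $\Delta=1/m_L-1/m_H$. We will establish three facts:

- At each momentum, $D_H\succeq D_L$. Apart from positivity, nothing else restricts simultaneous spectra.
- For contact interactions, a signal on $L$ at one momentum forces a signal on $H$ over a definite range of momenta.
- If $q\Delta$ is large enough, a signal on $L$ on one date forces a signal on $H$ on every date.

All three start from the observation that

$$v_L(q)-v_H(q)=q\Delta/2, \tag{5}$$

which involves neither $m_\chi$ nor $\delta$.

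We begin with the first. Replacing $L$ by $H$ in (4) enlarges the region of integration and raises the second argument of $K$. For nuclei with $m_1<\dots<m_n$, it follows that

$$0\preceq D_1(q)\preceq\dots\preceq D_n(q). \tag{6}$$

*Conversely, every continuous chain (6) on a compact interval of $q>0$ is produced by some model.* To see this, fix any $m_\chi$ and $\delta\ge0$, and set $D_0=0$ and $v_0=\infty$. The thresholds are continuous and strictly ordered. We can therefore cover the interval by finitely many open sets $U_\alpha$, and choose constants $v_{\alpha j}$ with

$$v_j(q)<v_{\alpha j}<v_{j-1}(q)\qquad\text{for all }q\in U_\alpha .$$

Let $p_\alpha(q)$ be a partition of unity for this cover. For each $(\alpha,j)$, introduce a stream of unit density and speed $v_{\alpha j}$, with coupling

$$K_{\alpha j}=4v_{\alpha j}\,p_\alpha\,(D_j-D_{j-1}).$$

This stream scatters only on nuclei $j,\dots,n$. Summing over streams reproduces every $D_T$. In the spin-independent case each $K_{\alpha j}$ is a sum of two terms $ff^\dagger$, so couplings of the form (3) suffice.

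We can now find all linear relations between experiments. For continuous real weights $h_T(q)$,

$$\sum_T\int h_TG_T\,dq^2\ge0\ \text{ in every model}\quad\Longleftrightarrow\quad \sum_{T\ge j}h_TW_T\succeq0\ \text{ for all }j,q. \tag{7}$$

Call the last sum $B_j$. Summation by parts gives

$$\sum_Th_TG_T=\sum_j{\rm Tr}\,[(D_j-D_{j-1})B_j],$$

which is nonnegative if every $B_j\succeq0$. If instead $f^\dagger B_jf<0$ at some $q_0$, take $D_j-D_{j-1}$ to be $ff^\dagger$ times a narrow bump at $q_0$, and let the other increments vanish. This model, which needs only one stream, violates the inequality.

In particular, an element with isotopic abundances $\xi_i$ obeys

$$\sum_i\xi_iG_i(q)\ge\lambda_L(q)\,G_L(q),\qquad \lambda_L=\max\Big\{\lambda:\sum_{m_i>m_L}\xi_iW_i\succeq\lambda W_L\Big\}. \tag{8}$$

The coefficient depends on nuclear physics alone, and by (7) it cannot be improved.

For the second fact, suppose that each $K_a$ is constant and that no speed exceeds $v_{\max}$. With $x=1/q$, the condition $v\ge v_T$ reads

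$$\psi(x)\equiv vx-\delta x^2\ge\frac{1}{2m_T}+\frac{1}{2m_\chi}.$$

Wherever $\psi\ge0$ we have $|\psi'|=|v-2\delta x|\le v$. Start from a point allowed for $L$ and move a distance at most $\Delta/2v$. Then $\psi$ falls by at most $\Delta/2$, so the new point is allowed for $H$. Hence

$$D_H(q')\succeq D_L(q)\qquad\text{whenever}\qquad\left|\frac1{q'}-\frac1q\right|\le\frac{\Delta}{2v_{\max}}. \tag{9}$$

For the third fact, let $K_a$ depend on $q$ alone. Assume that the halo is steady in the solar frame, and neglect gravitational focusing. Consider two observations, at times $t$ and $t'$, whose laboratory velocities differ by at most $u$.

A particle with speed $v>v_L$ in the first has speed between $v-u$ and $v+u$ in the second. If $q\Delta/2\ge u$, eq. (5) shows that it is above threshold on $H$. Its weight $1/v$ is multiplied by at least $v/(v+u)$, and $v>q/2m_L$. Therefore

$$D_H(q,t')\succeq\rho\,D_L(q,t),\qquad \rho=\frac{q}{q+2m_Lu},\qquad\text{if }q\Delta\ge2u. \tag{10}$$

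The value $u=61$ km/s covers any two sites and dates. For DAMA and LZ on the same date, only the Earth's rotation matters and $u=0.7$ km/s suffices.

## II. The parameter space for DAMA

We now specialize to (3), keeping $f_p(q)$ and $f_n(q)$ arbitrary in every channel. As in [4], we use the Helm form factor

$$F_A=\frac{3j_1(qr_A)}{qr_A}\,e^{-q^2s^2/2},\qquad r_A^2=(1.44A^{2/3}-5)\ {\rm fm}^2,\qquad s=1\ {\rm fm}.$$

For $A=127,129,132,136$ the radii are $5.60205$, $5.63595$, $5.68610$ and $5.75171$ fm. The xenon isotopes $A=129,131,132,134,136$ have abundances of at least $0.264$, $0.212$, $0.269$, $0.104$ and $0.088$. All are heavier than iodine.

### A. Nuclear factors

Suppose that $(Z_L,N_L)=\sum_ib_i\,(54,N_i)$, and let $g_i=F_i/F_L$. The amplitude on $L$ is then the sum of the xenon amplitudes with coefficients $b_i/g_i$, for any $f$. The Cauchy–Schwarz inequality gives

$$\frac1{\lambda_L}\le\sum_i\frac{b_i^2}{\xi_ig_i^2}. \tag{11}$$

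Consider iodine first, with $y=qr_{127}\le4.2$, corresponding to recoil energies up to 92.6 keV. We have $3j_1(y)/y=\prod_k(1-y^2/y_k^2)$ with $y_1=4.493$, so each $g_i$ is positive and decreasing in this range. Evaluating at $y=4.2$,

$$g_{129}\ge0.90,\qquad g_{131}\ge g_{132}\ge0.76,\qquad g_{134}\ge g_{136}\ge0.59. \tag{12}$$

The choice $54b=(34,12,13,-6)$ for $A=(129,131,132,136)$ in (11) gives $1/\lambda_{\rm I}<3.04$.

Larger momenta include the diffraction zeros, where a model might try to hide. For $y>4.2$ and $q\le250$ MeV, write

$$\frac{j_1(y)}{y}=\frac{\sqrt{1+y^2}}{y^3}\,\sin\theta,\qquad\theta=y-\arctan y.$$

Define $z_A=\sin\theta_A/\sin\theta_{127}$. (If the denominator vanishes, there are no iodine recoils to bound.) Then $g_A^2\ge(r_{127}/r_A)^6z_A^2$, and $(r_A/r_{127})^6$ is below $1.037$, $1.094$ and $1.172$ for $A=129,132,136$. With $\phi_A=\theta_A-\theta_{127}$, the addition formula gives

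$$z_A=\alpha_Az_{129}-\beta_A,\qquad \alpha_A=\frac{\sin\phi_A}{\sin\phi_{129}},\qquad\beta_A=\frac{\sin(\phi_A-\phi_{129})}{\sin\phi_{129}} .$$

Here $\phi_A\le0.19$, and $d\theta/dy$ varies among the isotopes by less than $0.3\%$. Each ratio of sines is therefore between $0.994$ and $1.004$ times the corresponding ratio of radius differences, so that

$$2.46\le\alpha_{132}\le2.50,\quad1.47\le\beta_{132}\le1.49,\quad4.38\le\alpha_{136}\le4.44,\quad3.39\le\beta_{136}\le3.44 .$$

Three applications of (11) cover all possibilities:

| Range of $z_{129}$ | Isotopes | $54b$ | Lower bounds on $\lvert z_A\rvert$ | $1/\lambda_{\rm I}$ |
|---|---|---|---|---|
| below $1/3$ | 132, 136 | $87.5,\ -34.5$ | $0.63,\ 1.9$ | $<29$ |
| $1/3$ to $0.7$ | 129, 136 | $50,\ 3$ | $1/3,\ 0.28$ | $<31$ |
| above $0.7$ | 129, 132 | $46,\ 7$ | $0.7,\ 0.23$ | $<8$ |

For sodium, take $54b=(40,-13,-16)$ for $A=(129,134,136)$, which gives $\sum b_i^2/\xi_i<3.64$. For $q\le43$ MeV we have $g_i\ge1-(qr_{136})^2/10>0.84$. Altogether,

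$$\lambda_{\rm I}\ge0.32\ \ (y\le4.2),\qquad\lambda_{\rm I}\ge\tfrac1{31}\ \ (q\le250\ {\rm MeV}),\qquad\lambda_{\rm Na}\ge0.19\ \ (q\le43\ {\rm MeV}). \tag{13}$$

### B. Event counts

DAMA reports amplitudes of $0.0179\pm0.0020$ and $0.0110\pm0.0012$ cpd/kg/keV in the 2–4 and 2–6 keVee intervals [5]. Separating the two as in [4], the integrated amplitudes are

$$S_m=0.0358\pm0.0040\ \ (2\text{–}4\ {\rm keVee}),\qquad S_m=0.0082\pm0.0027\ \ (4\text{–}6\ {\rm keVee}),$$

in cpd/kg. We take the signal to be a constant plus the reported cosine. Since a rate cannot be negative [18],

$$R(t)\ge S_m[1+\cos\omega(t-t_0)].$$

Let $P(q)$ be the probability that a recoil appears in the chosen DAMA interval. We use a Gaussian response of width $0.448\sqrt E+0.0091E$, with $E$ in keVee [12]. Let $\epsilon(q)$ be the smallest LZ acceptance among the five isotopes. Eqs. (8) and (10) then bound the accepted rate per unit mass of xenon:

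$$R_{\rm Xe}(t')\ge1.14\,\rho\,c\,[R(t)-\ell],\qquad c=\inf_q\frac{\epsilon\lambda_L}{P}. \tag{14}$$

The factor 1.14 is the ratio of the molar masses of NaI and xenon. The infimum runs over a chosen range of $q$, and $\ell$ bounds the DAMA rate from outside that range.

For iodine we use the 2–4 keVee interval, the range $38\le q\le250$ MeV, and a quenching factor $0.05\le Q\le0.09$. Recoils below this range are at least $10^4$ times more likely to appear at 1–2 keVee than at 2–4 keVee. DAMA's total rate at low energy is under 2 cpd/kg/keV. Recoils above the range lie more than five standard deviations from the interval. We therefore set $\ell=2\times10^{-4}$ cpd/kg.

Within the range, the gap (5) is at least 0.74 km/s. Eq. (10) thus applies on equal dates, with $\rho>0.98$.

For LZ we adopt the following inputs from [1,13,19]. The last two are round numbers chosen to be conservative, and do not reproduce the collaboration's likelihood.

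- The exposure is 2.84 tonne years, from 220 live days within a span of 371 days.
- The detection efficiency is at least 0.8 from 14 to 200 keV, and at least 0.5 from 5.4 to 260 keV. We halve these values, counting only events below the nuclear recoil median.
- At most 30 signal events are allowed. Ref. [13] infers 18 background events in the standard search region, and the extended search adds the 248 keV candidate. The 90% Poisson limit for 19 events, without background subtraction, is 25.9.

We do not need the running dates. The live time covers at least 214 days' worth of distinct phases of the year. The integral of $1+\cos$ is smallest when these are centered on the minimum, where it equals

$$214-\frac{365.25}{\pi}\sin\frac{214\pi}{365.25}=101.9\ \text{days}.$$

Its average over the 220 live days therefore exceeds 0.46. With $S_m$ and $\ell$ in cpd/kg, eq. (14) gives

$$N_{\rm LZ}\ge1.16\times10^6\,c\,(0.46S_m-\ell). \tag{15}$$

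It remains to bound $c$. We have $P\le0.8$ everywhere, so (13) gives $\lambda_{\rm I}/P\ge0.40$ for $y\le4.2$. For $y>4.2$, we have $P\le0.080$ if $Q\ge0.06$, and $P\le0.265$ if $Q\ge0.05$. The ends of the range, where only the lower efficiency applies, have $P<0.12$ and $P<10^{-4}$ and do not set the infimum. Thus $c\ge0.16$ and $c\ge0.048$ in the two cases, and the central DAMA amplitude requires

$$N_{\rm LZ}\ge3000\quad(0.06\le Q\le0.09),\qquad N_{\rm LZ}\ge900\quad(0.05\le Q\le0.09). \tag{16}$$

Equivalently, iodine recoils can supply a cosine of at most about 2% and 5%, respectively, of the reported size. This holds for all masses, splittings, couplings and steady halos at once.

The first bound exceeds the allowed count by a factor of 100, with the least favorable dates. For comparison, the full 2–6 keVee amplitude guarantees at most 90 iodine recoils in the 1335 kg days of PICO-60 CF$_3$I [7], even at unit efficiency and at the seasonal peak. That is about 40 times the limit for zero observed events.

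Sodium matters only at smaller splittings. For speeds below 900 km/s and $q\le43$ MeV, eq. (1) requires $\delta<86$ keV. We use the 4–6 keVee interval, DAMA's quenching factor of 0.3, and the range $16\le q\le43$ MeV. Bounding the remainder by the total rates at 1–2 and 6–14 keVee gives $\ell=1.3\times10^{-3}$ cpd/kg.

The gap (5) is now at least 92 km/s. We may therefore compare *any* date at LZ with the DAMA maximum, where $R\ge2S_m$, using $\rho\ge0.64$. Since $P\le0.67$, eq. (14) requires at least

$$1100\ \text{xenon recoils per tonne year between 1 and 8 keV}, \tag{17}$$

on every day of the year. In the 5.7 tonne year low-energy search of LZ, which observed 19 events [20], the expected count is at least $4300\,k$, where $k=\inf(\epsilon/P)$. The central amplitude is thus excluded if $k>0.007$.

Here we have only an estimate. The function $P$ is appreciable for xenon energies of about 2–4 keV. A 2 keV recoil yields about one detected photon on average, and passes a threefold coincidence 8% of the time. Losing half of these events to other cuts suggests $k\approx0.06$. We have not evaluated $k$ from the tabulated efficiency, and the 4–6 keVee amplitude is only a $3\sigma$ effect. The sodium exclusion is accordingly conditional, and weaker than (16).

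Finally, (13) assumes equal proton and neutron form factors of Helm type. Better nuclear input could change it, particularly near a diffraction zero or for couplings tuned to cancel on xenon. It would enter only through $W_T$ in (8).

## III. Models of inelastic dark matter

### A. Mixed sneutrinos

The mixed sneutrino of [4] scatters inelastically through the $Z$, with $f_p/f_n=-(1-4\sin^2\theta_W)$, and elastically through the Higgs, with $f_p\simeq f_n$. Both channels are included in (4).

For any real ratio $r=f_p/f_n\ge-1$, each of our five isotopes has $N_i+54r\ge74+53r>0$. We may then replace $\lambda_{\rm I}$ by $\sum_i\xi_ig_i^2$, which exceeds 0.55 for $y\le4.2$ by (12). For $Q=0.09$ we have $P<10^{-3}$ at larger $y$, so $c\ge0.275$. Eq. (15) now gives more than 5000 events.

No mixing angle, relic abundance or halo can therefore restore the regions found in [4]. Sneutrinos that do not explain DAMA are unaffected, and have been proposed for the LZ event [21].

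### B. Models that escape

The converse in section I shows where a comparison between targets must fail.

Thallium, the dopant in DAMA's crystals, has been suggested as the true target [22]. It is heavier than both xenon and tungsten, so the sum in (8) is empty and $\lambda_{\rm Tl}=0$. No exposure with these elements can exclude it in a model-independent way. That requires thallium itself, as in CsI(Tl) [6], or a heavier element such as lead.

Spin-dependent scattering obeys (8). However, the odd xenon isotopes carry little proton spin, so the coefficient can be very small. We obtain no useful bound on the proton-philic models of [23].

Exothermic scattering [24] lies outside our assumptions. Its threshold is the absolute value of (1), and the ordering of targets can reverse.

## IV. Future experiments and the LZ event

The LZ candidate has $q\simeq246$ MeV. Near the kinematic edge of a standard halo, the xenon signal can be confined to part of the year [25]. One might expect a search with another target to depend on the season in the same way.

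For heavy targets, eq. (10) limits this dependence. Even starting from $^{136}$Xe, the gap (5) is 74 km/s for $^{182}$W and 99 km/s for $^{206}$Pb. Both exceed 61 km/s. For velocity-independent couplings, and any two dates,

$$D_{\rm W,\,Pb}(q,t')\succeq0.82\,D_{\rm Xe}(q,t). \tag{18}$$

If the event is endothermic, the same momentum transfer must be available to tungsten and lead all year, at recoil energies near 177 and 157 keV.

A form factor zero could hide a signal at one momentum, and the Helm form factor of tungsten vanishes nearby, at about 236 MeV. For contact interactions, eq. (9) closes this possibility. With $v_{\max}=900$ km/s, a xenon signal at 246 MeV implies a simultaneous signal across 228–267 MeV on tungsten and 222–276 MeV on lead. We quote no event rates, since the form factors at these momenta are uncertain.

There are also limits to what can be promised. The chain (6) permits $D_{\rm Pb}=D_{\rm Xe}$, so an enhancement beyond the nuclear factor needs further assumptions about the halo or the couplings. It also permits $D=0$ for every lighter nucleus. Null results from argon, germanium or iodine cannot by themselves refute an endothermic interpretation.

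## V. Conclusions

With the halo and the couplings left free, simultaneous endothermic spectra are characterized completely by the ordering (6). The inequalities (7) are therefore the strongest linear relations available at this level of generality. Under mild further assumptions they extend to neighboring momenta and to different dates.

For the stated nuclear and detector inputs, they remove the spin-independent iodine explanation of DAMA for every mass, every nonnegative splitting, every steady halo and all proton and neutron couplings. They give a definite xenon rate for sodium explanations, whose exclusion depends on an efficiency that we have only estimated. Thallium, proton-spin and exothermic models are not excluded by this argument. For the LZ event, tungsten and lead offer a test that does not depend on the season.

## References

[1] LZ Collaboration, arXiv:2609.02823.

[2] D. Tucker-Smith and N. Weiner, Phys. Rev. D 64, 043502 (2001).

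[3] C. A. J. O'Hare, arXiv:2609.21444.

[4] D. Tucker-Smith and N. Weiner, *The Status of Inelastic Dark Matter*, hep-ph/0402065.

[5] R. Bernabei et al., arXiv:1308.5109; for later data, arXiv:2209.00882.

[6] S. C. Kim et al. (KIMS), arXiv:1204.2646.

[7] PICO Collaboration, arXiv:1510.07754 and arXiv:2301.08993.

[8] N. Carlin et al. (COSINE-100 and ANAIS-112), arXiv:2503.19559.

[9] N. Bozorgnia, J. Herrero-Garcia, T. Schwetz and J. Zupan, arXiv:1305.3575.

[10] P. J. Fox, J. Liu and N. Weiner, arXiv:1011.1915.

[11] S. Scopel and K.-H. Yoon, arXiv:1405.0364.

[12] S. Kang, S. Scopel and G. Tomar, arXiv:1902.09121.

[13] M. Heikinheimo, S. Sassi, A. Stendahl, K. Tuominen and N. Zimmermann, arXiv:2611.04890.

[14] B. Feldstein, A. L. Fitzpatrick and E. Katz, arXiv:0908.2991; B. Feldstein, A. L. Fitzpatrick, E. Katz and B. Tweedie, arXiv:0910.0007.

[15] A. J. Anderson, P. J. Fox, Y. Kahn and M. McCullough, arXiv:1504.03333.

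[16] J. L. Feng, J. Kumar, D. Marfatia and D. Sanford, arXiv:1102.4331.

[17] N. Anand, A. L. Fitzpatrick and W. C. Haxton, arXiv:1308.6288; G. Barello, S. Chang and C. A. Newby, arXiv:1409.0536.

[18] F. Kahlhoefer et al., arXiv:1802.10175.

[19] LZ Collaboration, arXiv:2410.17036.

[20] LZ Collaboration, arXiv:2512.08065; efficiency table at doi:10.17182/hepdata.167350.

[21] K. Langhoff and H. Xiao, arXiv:2609.28616; J. Lian and J. M. Yang, arXiv:2609.15742.

[22] S. Chang, R. F. Lang and N. Weiner, arXiv:1007.2688.

[23] S. Scopel and K.-H. Yoon, arXiv:1512.00593.

[24] P. W. Graham, R. Harnik, S. Rajendran and P. Saraswat, arXiv:1004.0937.

[25] M. Di Mauro, arXiv:2609.02608.
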